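\documentclass[amsmath,amssymb,onecolumn]{revtex4-1}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\IR}{{\rm IR}}
\newcommand{\UV}{{\rm UV}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\begin{document}

\title{The Critical Coupling for Negative $\hat S$ in Holographic Electroweak Symmetry Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sign of $\hat S$ is studied in five dimensional models that contain bulk symmetry breaking, IR boundary terms and bulk kinetic mixing together. For the operator $|[D_M,D_N]H|^2$, on any asymptotically AdS slice obeying the null energy condition, we find the exact infimum of $\hat S/m_W^2$ over all VEV profiles, to all orders in the VEV. Every healthy model has $\hat S>0$ if and only if the coupling does not exceed a critical value fixed by the vector resonance masses. Above this value there are models with one scalar, non-negative energy and $\hat S<0$. An explicit sufficient condition for $\hat S>0$ is also proved for general warp factors and effective metrics.
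\end{abstract}
\maketitle

\section{Introduction}

The precision parameter $\hat S$~\cite{PT} is the main constraint on strongly coupled electroweak symmetry breaking. Holographic models make it calculable, and it is natural to ask whether unitarity fixes its sign.

Positivity was proved for breaking by boundary conditions in~\cite{BPR}, and for a bulk Higgs field in AdS in~\cite{HY}. Agashe, Cs\'aki, Grojean and Reece extended it to any metric and VEV profile~\cite{ACGR}; see also~\cite{FPV}. These proofs omit the bulk operator that mixes the left and right field strengths. Hirn and Sanz obtained $\hat S<0$ from such mixing, prescribed in the form of different effective metrics for the vector and axial fields~\cite{HS}. When the mixing is generated by the Higgs field with a coefficient of natural size, a scan over power-law profiles in AdS gave $\hat S>0$, but a proof for general metrics and profiles was left open~\cite{ACGR}. Levkov, Rubakov, Troitsky and Zenkevich later argued by parametric estimates that a cut-off suppressed mixing is negligible, assuming Higgsless boundary conditions and slowly varying backgrounds~\cite{LRTZ}. Formulae at leading order in the VEV can be found in~\cite{DF,DH}.

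Round~\cite{Round} surveyed the bulk and boundary operators with coefficients of arbitrary size, and tested each model through the norm of the pion. That survey found no healthy model in which the symmetry breaking sector itself gives $\hat S<0$, and argued that bulk mixing can do so only with a negative-norm pion. The case with bulk mixing, bulk breaking and boundary breaking all present was left open.

This paper treats that case analytically, without expanding in the VEV. Let $\xi$ be the coefficient of the mixing operator, normalised to have dimensions of length squared. There are three results.

\begin{enumerate}
\item For the commutator operator of~\cite{Round}, with $\xi\ge0$ and on any background obeying the null energy condition,
\begin{equation}\label{main}
\inf\frac{\hat S}{m_W^2}=\min\Big\{0,\;2\sum_n\frac1{m_n^2}-\frac{\xi}{\omega_\IR^2}\Big\}.
\end{equation}
The infimum is over all healthy models and is not attained. Here $m_n$ are the vector resonance masses and $\omega_\IR$ is the warp factor on the IR boundary. In AdS of radius $L$ the critical coupling is $\xi=L^2/2$.

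\item Above the critical coupling, $\hat S<0$ occurs in a theory with a single scalar whose full classical energy is a sum of squares. The obstruction proposed in~\cite{Round} therefore does not hold.

\item Suppose only that the rate of warping is at most $k_*$. Every healthy model whose kinetic mixing has strength at most $1/(3k_*^2)$ has $\hat S>0$, whatever the VEV profile. This supplies the proof left open in~\cite{ACGR}, with an explicit constant.
\end{enumerate}

As in~\cite{Round}, we work at tree level on a fixed geometry, with the fermions on the UV boundary. No symmetry breaking operator is placed on that boundary, since it would shift $\hat S$ directly.

\section{Five Dimensional Action}

The metric is $ds^2=\omega^2(\eta_{\mu\nu}dx^\mu dx^\nu-dy^2)$ with $L_0\le y\le L_1$. It is convenient to use the proper distance from the IR boundary, $t=\int_y^{L_1}\omega\,dy$. A prime denotes $d/dt$, and
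\begin{equation}
k(t)=\omega'/\omega .
\end{equation}
We take $L_0\to0$, so that $0\le t<\infty$. The warp factor is twice continuously differentiable and $k\to1/L>0$ as $t\to\infty$. The null energy condition is $k'\le0$. Pure AdS has $k=1/L$ and $\omega_\IR=L/L_1$.

The gauge group $SU(2)_L\times SU(2)_R$ is broken to its diagonal subgroup by a bifundamental $H$ with four real components. We write
\begin{equation}
D_MH=\partial_MH-ig_LL_MH+ig_RHR_M,\qquad \langle H\rangle=\tfrac12f(t)\,\mathbf 1,\qquad M^2(t)=\tfrac14g_5^2f^2(t),
\end{equation}
where $g_5^2=g_L^2+g_R^2$. The axial and vector fields are $A=(g_LL-g_RR)/g_5$ and $V=(g_RL+g_LR)/g_5$. The pion enters through $\cA_M=A_M-\partial_M\pi$. With isospin indices suppressed and Lorentz indices raised by $\eta$, the quadratic action is
\begin{align}\label{action}
S_2={}&\int d^4x\,dt\,\Big\{\sum_{X=V,A}K_X\Big[-\tfrac14X_{\mu\nu}X^{\mu\nu}+\tfrac12\omega^2X_{\mu t}X^{\mu}{}_t\Big]
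+\tfrac12\omega^2M^2\big[\cA_\mu\cA^\mu-\omega^2\cA_t^2\big]\Big\}\nonumber\\
&+\int d^4x\,\Big[-\tfrac14\sum_{X=V,A}r_XX_{\mu\nu}X^{\mu\nu}+\tfrac12\omega_\IR^2\,b\,\cA_\mu\cA^\mu\Big]_{t=0}.
\end{align}
The constants $r_X$ are IR gauge kinetic terms, and $b$ comes from an IR kinetic term for $H$. We allow $b=\infty$, which is the Higgsless boundary condition. The effective metrics are $\omega_X=\omega K_X$.

Two choices of $K_X$ are of particular interest. The \emph{commutator model} has
\begin{equation}\label{comm}
\mathcal L\supset-\tfrac12\xi\,\Tr\big|[D_M,D_N]H\big|^2:\qquad K_V=1,\quad K_A=1+\xi M^2 ,
\end{equation}
so that $\xi=4\lambda_B$ in the action of~\cite{Round}. For $g_L=g_R$, keeping only the cross term of this operator gives the \emph{off-diagonal model},
\begin{equation}\label{off}
\mathcal L\supset\xi g_Lg_R\,\Tr L_{MN}HR^{MN}H^\dagger:\qquad K_V=1-\tfrac12\xi M^2,\quad K_A=1+\tfrac12\xi M^2 .
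\end{equation}
In both models $b$ is arbitrary, and $r_X=0$ unless stated otherwise.

In general $K_X$ and $M^2$ may be any bounded, piecewise continuous functions with
\begin{equation}\label{decay}
\int_0^\infty\big(\omega^2M^2+|K_V-1|+|K_A-1|\big)\,dt<\infty .
\end{equation}
For $f\propto y^\Delta$ in AdS this is the usual condition $\Delta>1$. The symmetry is assumed to be broken, so $M^2$ and $b$ do not both vanish.

\subsection{Norms of the States}

We call a model \emph{healthy} if
\begin{equation}\label{healthy}
\inf K_V>0,\qquad \inf K_A>0,\qquad M^2\ge0,\qquad r_V,\,r_A,\,b\ge0 .
\end{equation}
The energy derived from eq.~(\ref{action}) is then a sum of squares with non-negative coefficients. No gauge or pion mode is a ghost or a tachyon.

Apart from the degenerate case $\inf K_X=0$, these conditions are also necessary. If one coefficient is negative, concentrate a profile $\psi(t)$ where this happens. One of
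\[
\int K_X\psi^2dt+r_X\psi(0)^2,\qquad \int\omega^2M^2\psi^2dt+\omega_\IR^2b\,\psi(0)^2
\]
is then negative. These expressions multiply the squared three-momentum in the energy of a static transverse gauge field and of a static pion field respectively. The energy is therefore negative at large three-momentum.

\subsection{Precision Electroweak Parameters}

At Euclidean momentum $Q$, and with a cut-off $t_\UV$, the axial vacuum polarisation is the on-shell action
\begin{equation}\label{min}
\Sigma_A(Q^2)=\min_{\psi(t_\UV)=1}\Big\{\int_0^{t_\UV}\!\big[\omega^2K_A\psi'^2+(\omega^2M^2+Q^2K_A)\psi^2\big]dt+(\omega_\IR^2b+Q^2r_A)\psi(0)^2\Big\}.
\end{equation}
The same expression with $K_V$, $r_V$ and $M^2=b=0$ gives $\Sigma_V$. At $Q=0$ the vector minimiser is constant. The axial minimiser $a(t)$ obeys
\begin{equation}\label{eom}
(\omega^2K_Aa')'=\omega^2M^2a,\qquad K_Aa'|_{t=0}=b\,a_\IR,\qquad a(\infty)=1,
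\end{equation}
where $a_\IR=a(0)$. For $b=\infty$ one has $a_\IR=0$, and $b\,a_\IR^2$ is to be read as zero. Appendix~\ref{appA} shows that
\begin{equation}\label{mono}
0\le a\le1,\qquad a'\ge0,\qquad a'=O(\omega^{-2}),
\end{equation}
and that $a'>0$ at large $t$. It also recalls the derivation of the standard formulae~\cite{HS,ACGR}
\begin{align}
\cF&\equiv\Sigma_A(0)=\lim_{t\to\infty}\omega^2K_Aa'>0,\label{F}\\
\cS&\equiv\frac{d(\Sigma_V-\Sigma_A)}{dQ^2}\Big|_{Q=0}=\int_0^\infty(K_V-K_Aa^2)\,dt+r_V-r_Aa_\IR^2 .\label{S}
\end{align}
If $g$ is the four dimensional weak coupling, then $\hat S=g^2\cS/g_5^2$ and $m_W^2=g^2\cF/g_5^2$. As in~\cite{Round}, $m_W^2$ is defined at zero momentum. Hence
\begin{equation}
\hat S/m_W^2=\cS/\cF ,
\end{equation}
independently of the UV gauge kinetic counterterms.

\section{A Sum Rule for $\hat S$}

The integrand of eq.~(\ref{S}) has no definite sign when $K_A>K_V$. Our method is to add a total derivative that turns it into a positive quadratic form in $a$ and $a'$.

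Let $\Phi(t)$ be continuous and piecewise continuously differentiable, with $\Phi/\omega^2\to c$ as $t\to\infty$. Define
\begin{equation}
T(t)=\int_0^tK_V\,ds,\qquad \tau=k\Phi-\tfrac12\Phi' .
\end{equation}
The equation of motion gives
\begin{equation}\label{total}
(\Phi K_Aaa')'=\Phi\,(K_Aa'^2+M^2a^2)-2\tau K_Aaa' .
\end{equation}
The left side integrates to $c\cF-\Phi(0)\,b\,a_\IR^2$. In eq.~(\ref{S}) write $K_V-K_Aa^2=K_V(1-a^2)-(K_A-K_V)a^2$. Integration by parts gives $\int K_V(1-a^2)\,dt=\int2Taa'\,dt$, with no boundary term because of eq.~(\ref{mono}). Adding the two relations,
\begin{equation}\label{sumrule}
\cS+c\,\cF=\int_0^\infty I\,dt+B,
\end{equation}
where
\begin{align}
I&=\Phi K_Aa'^2-2(K_A\tau-T)\,aa'+(\Phi M^2-K_A+K_V)\,a^2,\label{I}\\
B&=r_V(1-a_\IR^2)+\big[\Phi(0)\,b-r_A+r_V\big]a_\IR^2 .\label{B}
\end{align}
This identity is exact. All the lower bounds below follow from it by a choice of $\Phi$.

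\section{The Critical Coupling\label{critical}}

In this section the background obeys $k'\le0$, and therefore $k\ge1/L$. Define
\begin{equation}\label{h}
h(t)=2\omega^2(t)\int_t^\infty\frac{s\,ds}{\omega^2(s)},\qquad \xi_c=h(0).
\end{equation}
Then $h'=2kh-2t$ and $h\le Lt+L^2/2$, with equality in AdS.

The constant $\xi_c$ is fixed by the spectrum. Let $m_n^2$ be the eigenvalues of $-(\omega^2\psi')'=m^2\psi$ with $\psi'(0)=\psi(\infty)=0$. In the commutator model $m_n$ are the masses of the vector resonances. The Green function of this problem is $\int_{\max(t,s)}^\infty\omega^{-2}$, whose trace is $\int_0^\infty t\,\omega^{-2}dt$. This known mass sum rule~\cite{HS,LRTZ} gives
\begin{equation}\label{xic}
\xi_c=2\omega_\IR^2\sum_n\frac1{m_n^2}.
\end{equation}

\subsection{A Bound from the Null Energy Condition}

Fix any $\bar\xi\ge\xi_c$ and set
\begin{equation}\label{phi}
\phi=h+(\bar\xi-\xi_c)\,\omega^2/\omega_\IR^2 .
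\end{equation}
This function satisfies $\phi(0)=\bar\xi$ and $\phi'=2k\phi-2t$. Since $\ln\omega$ is concave, $\omega(t+s)\le\omega(t)e^{k(t)s}$ for $s\ge0$. Therefore
\begin{equation}\label{local}
\phi\ge h\ge2\int_0^\infty(t+s)\,e^{-2k(t)s}ds=\frac tk+\frac1{2k^2}.
\end{equation}
Define $\ell(t)>0$ by $\phi=t\ell+\ell^2/2$. Eq.~(\ref{local}) says that $k\ge1/\ell$, and so
\[
\ell+(t+\ell)\,\ell'=\phi'=2k\phi-2t\ge\frac{2\phi}{\ell}-2t=\ell .
\]
Thus $\ell'\ge0$ and $\ell\ge\ell(0)=\sqrt{2\bar\xi}$. It follows that
\begin{equation}\label{key}
\phi\ge\bar\xi+t\sqrt{2\bar\xi},\qquad\text{and hence}\qquad \phi\,(\phi-\bar\xi)\ge2\bar\xi\,t^2 .
\end{equation}

\subsection{The Lower Bound on $\hat S$}

Consider a healthy model that satisfies, for some constants $\xi\ge0$ and $0<\kappa\le1$,
\begin{equation}\label{hyp}
K_V\ge\kappa,\qquad K_A-K_V\le\xi M^2,\qquad K_A-1\le2\xi M^2,\qquad r_A-r_V\le\xi b .
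\end{equation}
The commutator model satisfies these conditions with $\kappa=1$. The last one allows a mixing operator on the IR boundary as well. We claim that
\begin{equation}\label{lower}
\boxed{\;\frac{\hat S}{m_W^2}>\min\Big\{0,\;\frac{\kappa\xi_c-\xi}{\omega_\IR^2}\Big\}.\;}
\end{equation}

To prove this take $\bar\xi=\max(\xi_c,\xi/\kappa)$ and $\Phi=\kappa\phi$ in the sum rule. Then
\[
\tau=\kappa t\le T,\qquad c=\kappa(\bar\xi-\xi_c)/\omega_\IR^2,\qquad\Phi(0)\ge\xi .
\]
The last inequality gives $B\ge0$. Write $u_+=\max(u,0)$ and $z=(K_A-1)_+$, so that $K_A=\min(1,K_A)+z$. Eq.~(\ref{hyp}) implies
\[
K_A\tau-T\le\kappa zt,\qquad \Phi M^2-K_A+K_V\ge\kappa(\phi-\bar\xi)M^2 .
\]
Since $aa'\ge0$,
\begin{equation}\label{form}
I/\kappa\ge\phi\min(1,K_A)\,a'^2+\Big[\phi z\,a'^2-2zt\,aa'+(\phi-\bar\xi)M^2a^2\Big].
\end{equation}
The quadratic form in brackets has non-negative diagonal entries. By eq.~(\ref{key}) its determinant obeys
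\[
zM^2\phi(\phi-\bar\xi)-z^2t^2\ge zt^2\,(2\bar\xi M^2-z)\ge0 .
\]
The bracket is therefore non-negative. The first term of eq.~(\ref{form}) is non-negative, and strictly positive at large $t$. Hence $\cS+c\cF>0$, which is eq.~(\ref{lower}).

In particular, every healthy commutator model with $\xi\le\xi_c$ has $\hat S>0$. Negative couplings are included, since they satisfy eq.~(\ref{hyp}) with $\xi$ replaced by zero. No restriction has been placed on the size or shape of the VEV, or on $b\ge0$.

\subsection{Saturating the Bound}

Take either model (\ref{comm}) or (\ref{off}), with $\xi\ge0$ and no boundary terms. Then $K_V\le1\le K_A$, and integrating eq.~(\ref{eom}) once gives
\begin{equation}\label{eps}
a'\le\frac1{\omega^2}\int_0^t\omega^2M^2ds,\qquad 1-a\le\epsilon\equiv\int_0^\infty\frac{dt}{\omega^2}\int_0^t\omega^2M^2ds .
\end{equation}
Exchanging the order of integration shows that $\int K_V(1-a^2)\,dt\le\int2ta'\,dt\le\int hM^2dt$. Also $\cF=\int\omega^2M^2a\,dt$. For $\epsilon<1$ we obtain
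\begin{equation}\label{upper}
\cS\le\int_0^\infty\big[h-(1-\epsilon)^2\xi\big]M^2dt,\qquad
1-\epsilon\le\frac{\cF}{\int_0^\infty\omega^2M^2dt}\le1 .
\end{equation}
Now choose
\begin{equation}\label{profile}
M^2=M_\IR^2\,(\omega_\IR/\omega)^{2\Delta},\qquad\Delta>1 .
\end{equation}
As $M_\IR\to0$ we have $\epsilon\to0$, and so
\[
\limsup_{M_\IR\to0}\frac{\hat S}{m_W^2}\le\frac{\int(h-\xi)\,\omega^{-2\Delta}dt}{\int\omega^{2-2\Delta}dt}.
\]
As $\Delta\to\infty$ both integrals concentrate at $t=0$, and the ratio tends to $(\xi_c-\xi)/\omega_\IR^2$. As $\Delta\to1$ the numerator stays bounded while the denominator diverges, and the ratio tends to zero. Together with eq.~(\ref{lower}) at $\kappa=1$ and eq.~(\ref{xic}), this proves eq.~(\ref{main}).

In summary, a healthy commutator model with $\hat S<0$ exists if and only if $\xi>\xi_c$. By eq.~(\ref{xic}) this requires the red-shifted scale of the operator, $\omega_\IR/\sqrt\xi$, to lie below $m_1/\sqrt2$. In AdS the optimal bound reads
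\begin{equation}\label{ads}
\hat S>-m_W^2L_1^2\Big(\frac{\xi}{L^2}-\frac12\Big)_+ .
\end{equation}

\section{A Healthy Model with Negative $\hat S$\label{example}}

So far the VEV has been prescribed. We now show that eq.~(\ref{profile}) is the ground state of a complete classical theory. Take $\xi>0$, $\lambda>0$ and
\begin{align}\label{full}
S={}&\int\sqrt g\,d^4x\,dt\;\Tr\Big[-\tfrac12L_{MN}L^{MN}-\tfrac12R_{MN}R^{MN}-\tfrac12\xi\big|[D_M,D_N]H\big|^2\nonumber\\
&\qquad\qquad+g^{\mu\nu}D_\mu H(D_\nu H)^\dagger-|D_tH+\Delta kH|^2\Big]
-\lambda\,\omega_\IR^4\int d^4x\,\big(2\Tr HH^\dagger-\Upsilon^2\big)^2\Big|_{t=0}.
\end{align}
Writing the scalar terms as a square is the familiar superpotential construction~\cite{DFGK}. Expanding the square and integrating by parts gives the canonical kinetic term, boundary mass terms and a bulk mass squared $\Delta(\Delta-4)k^2-\Delta k'$. In AdS the bulk action is thus that of~\cite{Round}, with constant mass squared $\Delta(\Delta-4)/L^2$.

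For arbitrary field configurations, each term of eq.~(\ref{full}) contributes a sum of squares to the energy. This includes the commutator term, because $[D_M,D_N]H=-i(g_LL_{MN}H-g_RHR_{MN})$ and $\xi>0$. That term adds a positive semi-definite matrix to the gauge kinetic matrix and introduces no higher derivatives. All the squares vanish on
\begin{equation}
L_M=R_M=0,\qquad H=\tfrac12\Upsilon\,(\omega_\IR/\omega)^\Delta\,\mathbf 1 .
\end{equation}
This configuration is therefore an absolute minimum of the energy, and it gives eq.~(\ref{profile}) with $M_\IR=g_5\Upsilon/2$. There are no ghosts or tachyons in any channel, including the radial Higgs mode.

In AdS the integrals in eqs.~(\ref{eps}) and (\ref{upper}) are elementary:
\[
\epsilon=\frac{M_\IR^2L^2}{4\Delta},\qquad
\frac{\int hM^2dt}{\int M^2dt}=\frac{\Delta+1}{2\Delta}L^2,\qquad
\frac{\int M^2dt}{\int\omega^2M^2dt}=\frac{\Delta-1}{\Delta}\frac{L_1^2}{L^2}.
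\]
Whenever $\epsilon<1$ and the bracket below is positive, we conclude that
\begin{equation}\label{negative}
\boxed{\;\hat S\le-m_W^2L_1^2\,\frac{\Delta-1}{\Delta}\Big[(1-\epsilon)^2\frac{\xi}{L^2}-\frac{\Delta+1}{2\Delta}\Big]<0 .\;}
\end{equation}
As a check on the normalisation, setting $\xi=0$ in the middle expression gives $m_W^2L_1^2(\Delta^2-1)/(2\Delta^2)$, the small-VEV value in~\cite{Round}.

For example, take $\Delta=3$, $\xi=L^2$ and $M_\IR^2L^2=0.12$. Then $\epsilon=0.01$, and the axial kinetic term is changed by at most $12\%$. Eqs.~(\ref{ads}) and (\ref{negative}) give
\begin{equation}
-0.5\,m_W^2L_1^2<\hat S<-0.2\,m_W^2L_1^2 .
\end{equation}

The negative value is not a contact term supplied from outside the symmetry breaking sector. A contact term would make $|\Sigma_A-\Sigma_V|$ grow like $Q^2$. Instead, Appendix~\ref{appB} shows that in AdS
\begin{equation}\label{witten}
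0\le\Sigma_A(Q^2)-\Sigma_V(Q^2)=O(Q^{2-2\Delta}).
\end{equation}
The model thus satisfies Witten's inequality~\cite{Witten} at every Euclidean momentum. For $\Delta>2$ it also has the fall-off expressed by the two Weinberg sum rules~\cite{Weinberg}. The compatibility of negative $\hat S$ with Witten's condition on the leading condensates was noted in~\cite{HS}.

\section{Effective Metrics\label{effective}}

When $K_V$ can be small, eq.~(\ref{lower}) becomes weak. This section gives bounds that cover that case. The null energy condition is no longer needed, and $\omega$ need not be monotonic. We assume only that $k(t)\le k_*$ for some constant $k_*$.

\subsection{The Norm of the Pion}

We first locate the disagreement with~\cite{Round}. With the gauge fields switched off and $b=0$, the pion norm is proportional to $\int\omega^3M^2dy$. In the off-diagonal model,
\begin{equation}
\int\omega^3M^2dy=-\frac1{4\xi}\int(\omega_V-\omega_A)(\omega_V+\omega_A)^2dy .
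\end{equation}
The criterion of~\cite{Round} requires the integral on the right to be positive. It omits the prefactor, and so applies only when $\xi<0$. For $\xi>0$ one has $\omega_A\ge\omega_V$ together with a positive-norm pion.

\subsection{Arbitrary Kinetic Functions}

We claim that, for any healthy model,
\begin{equation}\label{general}
\boxed{\;(1-K_V)_++(K_A-1)_+\le\frac{M^2}{3k_*^2}\quad\text{and}\quad r_A-r_V\le\frac b{2k_*^2}\quad\Longrightarrow\quad\hat S>0 .\;}
\end{equation}

Choose units with $k_*=1$. Put $x=(1-K_V)_+<1$, $z=(K_A-1)_+$ and $\sigma=x+z$. In the sum rule take
\begin{equation}\label{PhiT}
\Phi=\tfrac12+T .
\end{equation}
Then $c=0$, $B\ge0$ and $\tau=k\Phi-K_V/2\le T+x/2$. The definitions imply
\begin{equation}\label{elementary}
z^2\le K_A\sigma,\qquad K_Ax^2\le(1+z)x^2\le\sigma ,
\end{equation}
and both bounds in terms of $\sigma$ are strict if $\sigma>0$. Hence
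\[
K_A\tau-T\le zT+\tfrac12K_Ax\le\Phi\sqrt{K_A\sigma}.
\]
Moreover $K_A-K_V\le\sigma$, $M^2\ge3\sigma$ and $\Phi\ge\frac12$, so
\[
\Phi M^2-K_A+K_V\ge(3\Phi-1)\sigma\ge\Phi\sigma .
\]
Substituting in eq.~(\ref{I}),
\begin{equation}
I\ge\Phi\big(\sqrt{K_A}\,a'-\sqrt\sigma\,a\big)^2\ge0 .
\end{equation}
Wherever $aa'>0$ the integrand is strictly positive. This is immediate if $\sigma=0$, and follows from the strictness in eq.~(\ref{elementary}) otherwise. Since $aa'>0$ at large $t$, eq.~(\ref{general}) is proved.

In the power counting of~\cite{ACGR} the mixing has $|\xi|\sim1/\Lambda^2$, with $\Lambda$ the five dimensional cut-off. A controlled background has $k_*\ll\Lambda$, so eq.~(\ref{general}) establishes the positivity expected there for every VEV profile.

The proof also applies at finite UV cut-off. The only change is that $c=\Phi/\omega^2$ is evaluated at $t_\UV$, giving $\hat S>-c\,m_W^2$. In AdS this allowance is of order $m_W^2L_0^2\log(L_1/L_0)$.

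\subsection{The Off-Diagonal Model}

For the off-diagonal model the constant $1/3$ can be improved, provided the mixing changes the kinetic terms by at most one half. We claim that
\begin{equation}\label{sharpoff}
\xi\le\frac1{2k_*^2}\quad\text{and}\quad K_V\ge\frac12\quad\Longrightarrow\quad\hat S>0 .
\end{equation}
Negative $\xi$ is covered by eq.~(\ref{general}), so let $\xi\ge0$ and again set $k_*=1$. Then $K_{V,A}=1\mp x$, with $0\le x\le\frac12$ and $M^2\ge4x$. For $t>0$ define $P=K_Aa'/a\ge0$, which obeys
\[
P'=M^2-2kP-P^2/K_A .
\]
With the choice (\ref{PhiT}) one has $\tau=T+x/2-(1-k)\Phi$. Using $\Phi\ge\frac12$ in eq.~(\ref{I}) gives
\begin{equation}\label{IP}
\frac I{a^2}\ge\frac{P^2}{2K_A}-xP+TG+\tfrac12(M^2-4x)+(1-k)P,\qquad G=4x+\frac{P^2-2xP}{K_A}.
\end{equation}
Note that $G\ge4x-x^2\ge0$. Let $\chi=\int_0^tx\,ds$, which satisfies $\chi\le T$, and define $D=a^2(P-4\chi)_+$. There are two regions.

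Where $P\le4\chi$, we have $D'=0$ almost everywhere and $T\ge P/4$. Eq.~(\ref{IP}) then gives
\[
\frac I{a^2}\ge\frac{P^2(2-2x+P)}{4K_A}\ge\frac{P^2}{4K_A}.
\]
Where $P>4\chi$, the equation for $P$ gives $D'\le a^2(P^2/K_A-2kP+M^2-4x)$. Therefore
\[
\frac{I-D'/4}{a^2}\ge\frac{P^2}{4K_A}+\tfrac14(M^2-4x)+\big(1-\tfrac12k-x\big)P\ge\frac{P^2}{4K_A}.
\]
In both regions $I\ge\frac14D'+\frac14K_Aa'^2$. Since $D\ge0$ and $D(0)=b\,a_\IR^2$, it follows that $\int I\,dt>-\frac14b\,a_\IR^2$. The boundary term is $B=\frac12b\,a_\IR^2$, which proves eq.~(\ref{sharpoff}).

Eq.~(\ref{negative}) holds for this model too, and its VEV can be taken arbitrarily small. In AdS, and among profiles with $K_V\ge\frac12$, the critical coupling is therefore again exactly $L^2/2$.

Some restriction on $K_V$ is needed for this value. Appendix~\ref{appA} gives a profile with $K_V$ close to zero for which $\hat S<0$ once $\xi\ge0.46L^2$. It applies for any $b$, including the Higgsless boundary condition. If only $K_V>0$ is imposed, the critical coupling of the off-diagonal model in AdS thus lies between $L^2/3$ and $0.46L^2$. We have not determined it more precisely.

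\section{Conclusions}

Unitarity of the five dimensional theory does not fix the sign of $\hat S$. A single bifundamental scalar with the commutator operator gives $\hat S<0$ on an open set of parameters, in a theory whose energy is non-negative.

What controls the sign is the size of the mixing coefficient. For the commutator operator, on backgrounds obeying the null energy condition, the dividing line is $\xi_c=2\omega_\IR^2\sum_nm_n^{-2}$. At or below it, no VEV profile and no healthy boundary Higgs term can make $\hat S$ negative. Above it, eq.~(\ref{main}) gives the optimal lower bound. For general effective metrics and warp factors, eq.~(\ref{general}) shows that mixing of the size assumed in~\cite{ACGR} always leaves $\hat S$ positive.

The models with negative $\hat S$ need a coefficient set by the curvature radius, which is larger than that estimate. We have established their consistency as classical five dimensional theories. Whether a particular four dimensional gauge theory produces such a coefficient is not addressed here.

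\appendix
\section{Solutions of the Axial Equation\label{appA}}

Put $p=\omega^2K_Aa'$, so that eq.~(\ref{eom}) becomes
\[
a'=\frac p{\omega^2K_A},\qquad p'=\omega^2M^2a .
\]
Start at $t=0$ from $(a,p)=(1,\omega_\IR^2b)$, or from $(0,1)$ if $b=\infty$. Both functions are then non-negative and non-decreasing, and $a>0$ for $t>0$. Since $(p/a)'\le\omega^2M^2$, eq.~(\ref{decay}) shows that $p/a$ is bounded at large $t$. Hence $(\ln a)'=O(\omega^{-2})$, which decays exponentially. So $a$ has a finite limit, and we rescale it to one. The function $p$ also has a finite limit, which is positive because the symmetry is broken. This proves eq.~(\ref{mono}).

At finite cut-off and $Q=0$, the minimiser in eq.~(\ref{min}) is $a(t)/a(t_\UV)$. Integration by parts gives $\Sigma_A(0)=p/a$ at $t_\UV$, and eq.~(\ref{F}) follows. Because the action is stationary, only the explicit $Q^2$ dependence contributes to $d\Sigma_X/dQ^2$. As $1-a(t_\UV)$ is exponentially small, the limit $t_\UV\to\infty$ gives eq.~(\ref{S}).

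For the profile used in Sec.~\ref{effective}, take the off-diagonal model in AdS with $L=1$. Let $x=\xi M^2/2$ equal a constant $x_0$ for $t<t_1$ and vanish for $t>t_1$. First evaluate eq.~(\ref{S}) at $x_0=1$, where $K_V=0$ and $K_A=2$ for $t<t_1$.

In the inner region $a$ is a combination of $e^{(-1\pm\nu)t}$, with $\nu=\sqrt{1+1/\xi}$. For large $t_1$ the growing solution dominates, whatever the value of $b\ge0$. In the outer region $a=1-(1-\alpha)e^{-2(t-t_1)}$, where $\alpha=a(t_1)$. Continuity of $K_Aa'$ gives $\alpha\to1/\nu$ as $t_1\to\infty$. In this limit the outer and inner regions contribute
\begin{equation}
\cS\to\frac{(1-\alpha)(3+\alpha)}4-\frac{\alpha^3}{1-\alpha},\qquad\alpha=\sqrt{\frac\xi{1+\xi}} .
\end{equation}
This expression decreases with $\alpha$. At $\alpha=0.56$ it equals $0.3916-0.3991\ldots<0$, and $\xi\ge0.46$ implies $\alpha>0.56$. Hence $\cS<0$ for some finite $t_1$. At fixed $t_1$, $\cS$ is continuous in $x_0$. It therefore stays negative for $x_0$ slightly below one, where eq.~(\ref{healthy}) holds.

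\section{Vacuum Polarisations at Large Momentum\label{appB}}

In the model of Sec.~\ref{example}, $K_A\ge K_V$ and $M^2\ge0$. The axial functional in eq.~(\ref{min}) is thus at least as large as the vector one on every trial function, and $\Sigma_A\ge\Sigma_V$. Using the vector minimiser $v$ as a trial function for the axial problem gives
\begin{equation}\label{trial}
0\le\Sigma_A-\Sigma_V\le\int_0^\infty M^2\big[\omega^2v^2+\xi\,(\omega^2v'^2+Q^2v^2)\big]dt .
\end{equation}
In AdS, with $\mathrm I_n$ and $\mathrm K_n$ the modified Bessel functions,
\[
v=Qy\Big[\mathrm K_1(Qy)+\frac{\mathrm K_0(QL_1)}{\mathrm I_0(QL_1)}\,\mathrm I_1(Qy)\Big].
\]
For $QL_1\ge1$ and $y\le L_1$, the standard asymptotics give $|v|+|\partial_yv|/Q\le Ce^{-Qy/2}$ with $C$ a numerical constant. Now $\omega|v'|=|\partial_yv|$, $|dt|=L\,dy/y$ and $M^2\propto y^{2\Delta}$. The right side of eq.~(\ref{trial}) is therefore at most a constant times
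\[
\int_0^\infty\big(y^{2\Delta-3}+Q^2y^{2\Delta-1}\big)e^{-Qy}dy\propto Q^{2-2\Delta},
\]
which proves eq.~(\ref{witten}).

\end{document}
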